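# Embedded isothermic constrained Willmore tori: a proof by touching spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller, Heller and Ndiaye proved that an isothermic constrained Willmore torus in $S^3$ with Willmore energy below $8\pi$ has constant mean curvature in a round 3-sphere. Their proof uses spectral curves and the quaternionic Plücker estimate. We give a short elementary proof in Euclidean 3-space. It applies to all embedded tori, with no bound on the energy.

## 1. Introduction

The Willmore energy of a closed surface in $S^3$ is $\mathcal W=\int(H^2+1)\,dA$. A surface is *constrained Willmore* if it is critical for $\mathcal W$ under infinitesimal conformal variations. We write CMC for constant mean curvature.

**Theorem** (Heller–Heller–Ndiaye [HHN, Theorem 1]). *An isothermic constrained Willmore torus in $S^3$ with $\mathcal W<8\pi$ is, up to a Möbius transformation, a CMC surface in the round 3-sphere.*

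To my knowledge, [HHN] contains the strongest result of this kind and its only proof. That proof starts from Richter's theorem [R, BuPP]: such a torus is CMC in some space form, although it may reach or cross infinity. The space forms are then treated separately. Tori with isolated ends are excluded by energy quantization and a theorem of Pirola. The hardest case consists of the tori that cross the ideal boundary of hyperbolic space, first constructed by Babich and Bobenko [BB]. For these, [HHN] compares two families of flat connections, analyses the spectral curve and its spin structures, and applies the quaternionic Plücker estimate.

We prove the following stronger statement without these tools.

**Theorem A.** *Every embedded isothermic constrained Willmore torus in $S^3$ is, up to a Möbius transformation, a CMC surface in the round 3-sphere.*

By Li and Yau [LY], a closed immersed surface with $\mathcal W<8\pi$ is embedded. So Theorem A contains the theorem of [HHN]. Embedded CMC tori in $S^3$ are surfaces of rotation, by Brendle [Br] and Andrews–Li [AL], so this classification also extends to all energies.

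The idea is simple. A constrained Willmore surface other than a sphere crosses each of its mean curvature spheres. On the other hand, if an embedded CMC torus reaches infinity, we find a mean curvature sphere that it does not cross.

The whole proof is in Sections 2–4, including a short proof of Richter's theorem. Besides basic surface theory it uses two classical facts.

* **Alexandrov's theorem** [A]. A closed connected embedded CMC surface in Euclidean or hyperbolic 3-space is a round sphere.
* **The osculating disc lemma.** The interior of a smooth regular Jordan curve in the plane contains an open round disc whose boundary is an osculating circle of the curve. See [PZ, Key lemma] or [AM, Proposition 7.1]. The appendix recalls the proof.

Section 5 contains two extensions which Theorem A does not need. One treats arbitrary genus, and the other treats the weaker, purely local meaning of "isothermic".

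**Credit.** Alexakis and Mazzeo [AM, Section 7] combined an inscribed osculating circle with the maximum principle to study minimal surfaces in hyperbolic space that are critical for renormalized area. Case 2 of Proposition 3 uses the same device. Their argument relies on a Neumann condition at infinity, which is not available here. We replace it by barriers on both sides of the ideal boundary, together with Lemma 2.

## 2. Conventions and Richter's theorem

All surfaces are smooth and connected. The hypotheses are conformally invariant, so we project stereographically from a point off the surface and work in $\mathbb R^3$.

Let $f$ be the immersion, $n$ a unit normal, and $g$ the induced metric, with connection $\nabla$ and Laplacian $\Delta$. Put
$$A=-df\cdot dn,\qquad H=\tfrac12\operatorname{tr}A,\qquad \mathring A=A-Hg .$$
A sphere of radius $r$ with inward normal then has $H=1/r$. Planes count as spheres. The *mean curvature sphere* at $p$ is the oriented sphere with the same normal and the same mean curvature as the surface at $p$. Mean curvature spheres and umbilics are Möbius invariant.

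By [BoPP], a closed surface is constrained Willmore if and only if
$$\Delta H+|\mathring A|^2H=\langle\operatorname{Re}\omega,\mathring A\rangle \tag{1}$$
for some holomorphic quadratic differential $\omega$.

A torus is *isothermic* if $\mathring A=\rho\operatorname{Re}\varphi$ for a real function $\rho$ and a holomorphic quadratic differential $\varphi\not\equiv0$. This is the notion used in Richter's theorem and in [HHN, Section 2.2]. It is called "strongly isothermic" in [BoPP].

**Space forms.** Throughout, $P$ denotes a nonzero real polynomial of the form
$$P(x)=a|x|^2+b\cdot x+c .$$
On $\{P\ne0\}$ the metric $P^{-2}|dx|^2$ has constant curvature $4ac-|b|^2$. Möbius transformations permute these metrics. For example, the inversion $x\mapsto x/|x|^2$ exchanges $a$ and $c$. According to the sign of the curvature, $P$ can be transformed into a multiple of $1+|x|^2$, $1$ or $x_3$. These give spherical, Euclidean and hyperbolic geometry.

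In this metric, the mean curvature of a surface with respect to the unit normal $Pn$ is $PH+\partial_nP$. So the CMC equation is
$$PH+\partial_nP=h,\qquad h\text{ constant}. \tag{2}$$
This equation also makes sense where $P=0$, that is, at infinity.

**Lemma 1.** *Let $f$ be an isothermic constrained Willmore torus, with $\mathring A=\rho\operatorname{Re}\varphi$.*

*(a) (Richter) There are $P$ and $h$ such that $\rho=P\circ f$ and (2) holds on the whole torus.*

*(b) $\mathring A$ does not vanish to infinite order at any point.*

*Proof.* (a) Write the torus as $\mathbb C/\Lambda$ with $\varphi=dz^2$ and $g=e^{2u}|dz|^2$. Then $\omega=\mu\,dz^2$ with $\mu$ constant. Put $h=\operatorname{Re}\mu$. The structure equations are
$$f_{zz}=2u_zf_z+\tfrac12\rho\, n,\qquad f_{z\bar z}=\tfrac12e^{2u}Hn,\qquad n_z=-Hf_z-e^{-2u}\rho f_{\bar z}.$$
The Codazzi equation and equation (1) read
$$\rho_z=e^{2u}H_{\bar z},\qquad 2H_{z\bar z}=e^{-2u}\rho\,(h-\rho H). \tag{3}$$
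Consider the $\mathbb R^3$-valued function
$$V=\nabla\rho+(h-\rho H)n=2H_zf_z+2H_{\bar z}f_{\bar z}+(h-\rho H)n .$$
Differentiating gives
$$V_z=\lambda f_z+\big(2H_{z\bar z}-e^{-2u}\rho(h-\rho H)\big)f_{\bar z}+H\big(e^{2u}H_{\bar z}-\rho_z\big)n,$$
where
$$\lambda=2e^{-2u}(e^{2u}H_z)_z-H(h-\rho H)=\tfrac12\Delta\rho-H(h-\rho H). \tag{4}$$
Since $\lambda$ is real, (3) gives $dV=\lambda\,df$. Hence $d\lambda\wedge df=0$. So $\lambda$ is a constant $2a$, and $V=2af+b$ with $b$ constant.

Now $d\rho=V\cdot df$ integrates to $\rho=a|f|^2+b\cdot f+c=P\circ f$, and
$$\partial_nP=V\cdot n=h-\rho H .$$
This is (2). A torus is not totally umbilic, so $\rho\not\equiv0$ and $P\not\equiv 0$.

(b) By (a),
$$\nabla^2\rho=2ag+(h-\rho H)A=\sigma g+\rho\,(h-\rho H)\operatorname{Re}dz^2,\qquad \sigma:=2a+H(h-\rho H).$$
The Codazzi equation gives $|dH|\le C|d\rho|$, and hence $|d\sigma|\le C|d\rho|$. Thus $E=(\rho,d\rho,\sigma)$ satisfies $|\nabla E|\le C|E|$. If $\rho$, $d\rho$ and $\nabla^2\rho$ all vanished at one point, then $E$ would vanish there. Grönwall's inequality would then give $\rho\equiv0$, which is impossible. ∎

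## 3. Mean curvature spheres are crossed

**Lemma 2.** *Suppose that a surface satisfies (1), and that $\mathring A$ does not vanish to infinite order at $p$. Then the surface has points strictly on both sides of its mean curvature sphere at $p$.*

*Proof.* Take $p=0$ and $n(p)=e_3$, and put $\kappa=H(p)$. The mean curvature sphere is the zero set of
$$s(x)=x_3-\tfrac\kappa2|x|^2 .$$
We must show that the restriction $w$ of $s$ to the surface changes sign. Use a conformal coordinate $z$ centred at $p$ with $u(p)=0$, and let $\Delta_0$ be its flat Laplacian.

We have $\nabla^2w=(\partial_ns)A-\kappa g$. Since $|\operatorname{grad}s|^2=1-2\kappa s$, we also have $(\partial_ns)^2=1-2\kappa w-|\nabla w|^2$, with $\partial_ns=1$ at $p$. So whenever $w=O(|z|^k)$ with $k\ge2$,
$$\nabla^2w=\mathring A+(H-\kappa)g+O(|z|^k). \tag{5}$$
By (5) and the hypothesis, $w$ vanishes to some finite order $k\geq2$. Let $w_k\not\equiv0$ be its leading homogeneous Taylor polynomial. Then (5) gives
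$$\mathring A=O(|z|^{k-2}),\qquad 2(H-\kappa)=\Delta_0w_k+O(|z|^{k-1}).$$

If $k=2$, evaluating at $p$ gives $\Delta_0w_2=0$. If $k\ge3$, then
$$2\Delta H=\Delta_0^2w_k+O(|z|^{k-3}),$$
whereas (1) gives $\Delta H=O(|z|^{k-2})$. Therefore $\Delta_0^2w_k=0$.

The average of $w_k$ over rotations is a multiple of $|z|^k$ and satisfies the same equation as $w_k$. But
$$\Delta_0|z|^2=4,\qquad \Delta_0^2|z|^k=k^2(k-2)^2|z|^{k-4}\quad(z\neq0).$$
In both cases the average is therefore zero. So $w_k$ changes sign, and so does $w$. ∎

## 4. An embedded torus cannot reach infinity

Say that a sphere *supports* a surface if it meets the surface and the surface lies in one of its two closed sides.

**Proposition 3.** *Let $\Sigma\subset\mathbb R^3$ be a closed embedded surface satisfying (2). Assume that the zeros of $P$ on $\Sigma$ are umbilics, and that no mean curvature sphere of $\Sigma$ supports $\Sigma$. Then $P$ has no zeros on $\Sigma$.*

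*Proof.* We begin with a touching principle.

> **(T)** Let $S$ be an oriented sphere that satisfies (2) with the same $P$ and $h$. Suppose that $S$ supports $\Sigma$, and that its normal equals $n$ at one contact point. Then $P=0$ at every contact point.

Indeed, one open side of $S$ lies in a single component of $\mathbb R^3\setminus\Sigma$. Since $\Sigma$ is embedded, $n$ points into that component everywhere or nowhere. So the normals agree at every contact point $q$. If $P(q)\ne0$, then (2) shows that $S$ and $\Sigma$ have the same mean curvature at $q$. Then $S$ is a supporting mean curvature sphere, contrary to assumption. This proves (T).

Now suppose that $P$ has a zero on $\Sigma$.

**Case 1: some zero of $P|_\Sigma$ is a critical point of $P|_\Sigma$.**

Place this zero at the origin, with $n(0)=e_3$. By (2),
$$P=a|x|^2+hx_3,\qquad (a,h)\ne(0,0).$$
Each sphere $S_\kappa=\{2x_3=\kappa|x|^2\}$, with normal $\nu=e_3-\kappa x$, satisfies (2), because on it
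$$\kappa P+\partial_\nu P=h+a(2x_3-\kappa|x|^2)=h .$$

The origin is an umbilic. So the function $\chi=2x_3/|x|^2$ on $\Sigma\setminus\{0\}$ extends continuously to $\Sigma$, with $\chi(0)=H(0)$. The mean curvature sphere $S_{H(0)}$ does not support $\Sigma$, so
$$\min\chi<H(0)<\max\chi .$$
At least one of these two extreme values, call it $\kappa$, satisfies $2a+h\kappa\ne0$. It is attained at a point $q\ne0$. The sphere $S_\kappa$ supports $\Sigma$, has normal $n$ at $0$, and contains $q$. But
$$P(q)=\tfrac12(2a+h\kappa)|q|^2\ne0,$$
which contradicts (T).

**Case 2: all zeros of $P|_\Sigma$ are regular points of $P|_\Sigma$.**

Then $Z=\{P=0\}$ is a sphere that meets $\Sigma$ transversally in finitely many disjoint Jordan curves. Send a point of $Z\setminus\Sigma$ to infinity. After a rigid motion and a rescaling of $(P,h)$, we have $P=x_3$. Equation (2) becomes
$$x_3H+n_3=h,$$
and transversality gives $|h|<1$.

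Choose an innermost curve $\gamma$ of $\Sigma\cap Z$. Its interior $U\subset Z$ lies in one component $\Omega$ of $\mathbb R^3\setminus\Sigma$. Changing the signs of $n$, $H$ and $h$ if necessary, we may assume that $n$ points into $\Omega$. By the osculating disc lemma, there is an open round disc $D\subset U$ whose boundary osculates $\gamma$ at some point $p$. Translate horizontally so that $D$ is centred at $0$.

Let $B$ be the open ball with radius $r$ and centre $hre_3$, where $r\sqrt{1-h^2}$ is the radius of $D$. Then $B\cap Z=D$. For $t>0$, the boundary of the dilated ball $tB$ has inward normal $he_3-x/(tr)$ and mean curvature $1/(tr)$. It therefore satisfies (2).

We claim that $B\subset\Omega$. The balls $tB$ increase with $t$ and lie in $\Omega$ for small $t$. If the claim fails, there is a largest $t<1$ with $tB\subset\Omega$. Then $\partial(tB)$ supports $\Sigma$, and the normals agree at the contact points. By (T), these points lie in $Z$. But $\partial(tB)\cap Z\subset D$ is disjoint from $\Sigma$. This proves the claim.

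Thus $\partial B$ supports $\Sigma$ at $p$, and its inward normal there is $n(p)$. The curves $\gamma\subset\Sigma$ and $\partial D\subset\partial B$ have the same curvature vector at $p$. Taking its component along $n(p)$ shows that $\Sigma$ has normal curvature $1/r$ in the direction of $\gamma$. Since $p$ is an umbilic, $H(p)=1/r$. So $\partial B$ is a supporting mean curvature sphere, a contradiction. ∎

**Proof of Theorem A.** By Lemma 1(a), the torus satisfies (2), and the zeros of $P$ on it are umbilics. By Lemmas 1(b) and 2, no mean curvature sphere supports it. By Proposition 3, $P$ has no zeros on it. So after a Möbius transformation it is a closed embedded CMC surface in spherical, Euclidean or hyperbolic 3-space. Alexandrov's theorem excludes the last two. ∎

This also completes the proof of the theorem of Heller, Heller and Ndiaye.

## 5. Two extensions

This section uses one further standard fact: solutions of (1) are real analytic. Indeed, in a conformal coordinate, (1) and $\Delta_0f=2e^{2u}Hn$ give a system
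$$\Delta_0^2f=F(z,\partial f,\partial^2f,\partial^3f)$$
with $F$ analytic. Smooth solutions of analytic elliptic systems are analytic [M].

**Theorem B.** *Let $\Sigma$ be a closed embedded constrained Willmore surface of any genus. Suppose that a nonempty open subset of $\Sigma$ is CMC in a space form, that is, satisfies (2). Then $\Sigma$ is, up to a Möbius transformation, a CMC surface in the round 3-sphere.*

*Proof.* We may assume that $\Sigma$ is not a round sphere. By analyticity, (2) holds everywhere and $\mathring A$ vanishes nowhere to infinite order.

Differentiating (2) along $\Sigma$ gives $P\,dH=\mathring A(\nabla P,\cdot)$. Near a non-umbilic point $p$, the form $\mathring A$ is invertible, so $|\nabla P|\le C|P|$. If $P(p)=0$, then $P$ vanishes on a neighbourhood of $p$ in $\Sigma$. That neighbourhood would be a piece of a sphere, a contradiction. So the zeros of $P$ on $\Sigma$ are umbilics. Now apply Lemma 2, Proposition 3 and Alexandrov's theorem as before. ∎

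The word "isothermic" is also used for a weaker, local property, as in the introduction of [HHN]. Theorem A holds with that reading too.

**Theorem C.** *The conclusion of Theorem A holds for every embedded constrained Willmore torus that has local conformal curvature line coordinates away from its umbilics.*

*Proof.* Let $z$ be such a coordinate on a disc without umbilics. There $\mathring A=\rho\operatorname{Re}dz^2$ with $\rho\neq0$, and $\omega=\mu\,dz^2$ with $\mu$ holomorphic. If $\mu$ is constant, the proof of Lemma 1(a) gives (2) on the disc, and Theorem B applies. We suppose that $\mu$ is not constant and derive a contradiction.

*Step 1: $\mu_{zz}$ is constant.* With the now variable function $h=\operatorname{Re}\mu$, the computation in Lemma 1 gives $dV=\lambda\,df+n\,dh$. The $f_{\bar z}$-component of $V_{z\bar z}=V_{\bar zz}$ is
$$\lambda_z+Hh_z=e^{-2u}\rho\,h_{\bar z}.$$
Put $m=e^{-2u}\rho^2$ and $\delta=|V|^2-2\lambda\rho-h^2$. Then $d\delta=-2\rho\,(d\lambda+H\,dh)$, so
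$$\delta_{\bar z}=-m\mu_z. \tag{6}$$
From (4) and $|V|^2=|\nabla\rho|^2+(h-\rho H)^2$ we get $\Delta\log|\rho|=-\delta/\rho^2-H^2$. The Gauss equation is $\Delta u=e^{-4u}\rho^2-H^2$. Hence the metric $m|dz|^2$ has curvature $1+\delta/m^2$.

The vector field $X=\operatorname{Re}(i\mu_z\partial_z)$ is conformal. By (6), it is a constant multiple of the gradient of $\delta$ in this metric, rotated by $90^\circ$. So it is divergence free and $X\delta=0$. Thus $X$ is a Killing field, and it preserves the curvature.

It follows that $Xm=0$ on the open set $\{\delta\ne0\}$, which is nonempty by (6). On this set $X$ is also a Killing field of $|dz|^2$, which means that $\operatorname{Re}(i\mu_{zz})=0$. So the holomorphic function $\mu_{zz}$ is constant.

*Step 2: an elliptic function.* Since $\omega\not\equiv0$, the torus has a flat coordinate $\zeta$ with $\omega=d\zeta^2$. Then $\mu=\zeta_z^2$. Let primes denote $d/d\zeta$, and put $\psi=\mu'/\mu$. We have $\mu_{zz}=\mu^2(\psi'+\frac32\psi^2)$, so Step 1 gives
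$$\psi''+5\psi\psi'+3\psi^3=0. \tag{7}$$

Write $\mathring A=\operatorname{Re}(Q\,d\zeta^2)$, with $Q$ real analytic on the torus. On our disc $Q=\rho/\mu$, so
$$\psi=\frac{\partial_\zeta\bar Q}{\bar Q}-\frac{\partial_\zeta Q}{Q}.$$
The right side is a quotient of real analytic functions on the whole torus. Its $\bar\zeta$-derivative vanishes on the disc, and hence wherever $Q\neq0$. Near any point, replace $\bar\zeta$ by an independent variable $\eta$ in the power series of the numerator and denominator. The quotient does not depend on $\eta$, and fixing a generic $\eta$ exhibits it as a meromorphic function of $\zeta$. Thus $\psi$ extends to an elliptic function satisfying (7).

By (7), every pole of $\psi$ is simple, with residue $r$ satisfying $2r-5r^2+3r^3=0$. So $r=1$ or $r=\frac23$. The residues of an elliptic function sum to zero, so $\psi$ has no poles and is constant. Then (7) gives $\psi=0$. Hence $\mu$ is constant, a contradiction. ∎

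## Appendix: the osculating disc lemma

This is the classical nested-arc argument. It is presented in [PZ], following Pestov and Ionin.

Let $\gamma$ bound the Jordan domain $U$, and suppose that no round disc in $U$ osculates $\gamma$. For $p\in\gamma$, let $D_p$ be the largest open round disc in $U$ tangent to $\gamma$ at $p$. Its curvature strictly exceeds that of $\gamma$ at $p$. By maximality, it therefore touches $\gamma$ at a second point.

Call a subarc of $\gamma$ *good* if its two distinct endpoints lie on the boundary of one round disc in $U$. We have just seen that good arcs exist. We claim that each good arc $I$ contains a good arc of at most half its length.

Let $I$ have endpoints $p_1,p_2$, disc $D$ and midpoint $q$. If $q\in\partial D$, take half of $I$. Otherwise, let $q'\ne q$ be a second contact point of $D_q$. It suffices to show that $q'\in I$.

If $q'\notin I$, the chords $p_1p_2$ and $qq'$ run in $U$ and have alternating endpoints on $\gamma$. So they cross at an interior point. Let $\ell$ be the power of a point with respect to $\partial D$, minus its power with respect to $\partial D_q$. This function is affine. It is $\le0$ at $p_1$ and $p_2$, it is $\ge0$ at $q'$, and it is $>0$ at $q$. At the crossing point it is thus both $\le0$ and $>0$. This contradiction proves the claim.

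We obtain nested good arcs shrinking to a point $p$. Their circles are tangent to $\gamma$ at one endpoint and pass through the other, and their radii are bounded. By Taylor's formula they converge to the osculating circle at $p$. That circle therefore bounds a disc in $U$, a contradiction. ∎
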